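\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Slow oscillation and Nicholson's equation]{Compensated feedback, slow
oscillation and periodic solutions of Nicholson's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nicholson's blowflies equation, unimodal feedback, slowly oscillating
periodic solution, global Hopf bifurcation}
\subjclass{34K13, 34K18}

\begin{abstract}
We prove that Nicholson's blowflies equation has a non-constant positive
periodic solution for every delay beyond its first Hopf bifurcation, whatever
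the birth rate. This closes the gap between the first and second Hopf values
left by Wei and Li in 2005. The main step extends the classical return map for
slowly oscillating solutions to unimodal feedback. The negative feedback
condition is replaced by an explicit integral inequality, which allows the
feedback to have the wrong sign during part of a cycle.
\end{abstract}
\maketitle

\section{Introduction}
Nicholson's blowflies equation
\[
N'(t)=-\delta N(t)+pN(t-r)e^{-aN(t-r)},\qquad a,\delta,p,r>0,
\]
was introduced by Gurney, Blythe and Nisbet \cite{GBN} to explain sustained
oscillations in laboratory populations; see \cite{BBI} for a survey. Putting
$x(t)=aN(t/\delta)$, $\tau=\delta r$ and $K=\ln(p/\delta)$, we get
\begin{equation}\label{eq:nich}
x'(t)=-x(t)+f(x(t-\tau)),\qquad f(v)=ve^{K-v}.
\end{equation}
If $0<K\le2$, the equilibrium $K$ is asymptotically stable for all delays. If
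$K>2$, set $c=-f'(K)=K-1$ and
\begin{equation}\label{eq:tauj}
\tau_j=\frac{\arccos(-1/c)+2\pi j}{\sqrt{c^2-1}},\qquad j=0,1,2,\dots
\end{equation}
The equilibrium is then stable for $\tau<\tau_0$ and unstable for
$\tau>\tau_0$. A Hopf bifurcation occurs at each $\tau_j$, and Bal\'azs and
R\"ost \cite{BR} showed that all of them are supercritical. The basic global
question is whether there is a periodic solution for every $\tau>\tau_0$. Wei
and Li proved the following.

\begin{theorem}[Wei--Li \cite{WL}]\label{thm:WL}
If $K>2$ and $\tau>\tau_1$, then \eqref{eq:nich} has a non-constant positive
periodic solution.
\end{theorem}

Their proof uses the global Hopf theorem of Wu \cite{Wu}, which descends from
Fuller's index \cite{Fuller} and its use for delay equations by Chow and
Mallet-Paret \cite{CM}. The branch born at $\tau_1$ is unbounded, and its
period stays below the delay, because a solution of period $\tau$ solves a
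scalar autonomous ordinary differential equation and so is constant. Hence the
delay is unbounded on this branch.

For the branch born at $\tau_0$ the same observation bounds the period from the
wrong side. The period might tend to infinity while the delay stays bounded, so
that the branch ends in a sky catastrophe. Wei and Li excluded this for $K$ near
$2$, by a Bendixson criterion for solutions of period $4\tau$. As far as we
know, the interval $\tau_0<\tau\le\tau_1$ has remained open for general $K$. It
is not a small interval, since $\tau_1>3\tau_0$. We settle it here.

\begin{theorem}\label{thm:main}
For every $K>2$ and every $\tau>\tau_0$, equation \eqref{eq:nich} has a
non-constant positive periodic solution.
\end{theorem}

The solutions that fill the gap are of the following kind.

\begin{definition}
A positive periodic solution $x$ is \textbf{\emph{slowly oscillating}} if,
after a translation of time, there are $z>\tau$ and $z'>z+\tau$ such that $x$
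has period $z'$, $x<K$ on $(0,z)$, and $x>K$ on $(z,z')$.
\end{definition}

\begin{theorem}\label{thm:slow}
Let $K>2$ and $\tau>\tau_0$. Equation \eqref{eq:nich} has a slowly oscillating
periodic solution in each of the following cases:
\begin{enumerate}
\item $K\le2.8$;
\item $2.8\le K\le3.2$ and $\tau\le\tau_1$;
\item $K\ge3.2$ and $\tau\le K+\ln K$.
\end{enumerate}
\end{theorem}

The number $\tau_1$ decreases with $K$, and at $K=3.2$ we have
$\tau_1<4.25<K+\ln K$. So the three cases cover $\tau_0<\tau\le\tau_1$ for all
$K>2$. Thus Theorem \ref{thm:main} follows from Theorems \ref{thm:WL} and
\ref{thm:slow}.

\subsection{Slow oscillation and the sign of the feedback}
The classical existence theory, due to Nussbaum \cite{Nussbaum}, Hadeler and
Tomiuk \cite{HT}, and Mallet-Paret and Nussbaum \cite{MPN}, assumes negative
feedback: $(v-K)(f(v)-K)<0$ for $v\ne K$ in the range of the solutions. For
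\eqref{eq:nich} this fails below the point $\xi\in(0,1)$ at which $f(\xi)=K$.

The usual remedy is to confine the solutions to an interval on which $f$ is
well behaved; see R\"ost and Wu \cite{RW} and Liz and R\"ost \cite{LR}.
Confinement and \cite{HT} already give case (1) of Theorem \ref{thm:slow}, which
we include only for completeness. Through the bound $x\ge Ke^{-\tau}$ they also
give the delays $\tau<K-\xi$, and these reach $\tau_1$ when $K\ge3.6$. The
elementary bounds do not confine the solutions in the rest of cases (2) and (3).
For example, at $K=3$ and $\tau=\tau_1$ the lower bound in \eqref{eq:ell} below
comes down to about $0.115$, whereas $\xi$ is about $0.179$. Periodic orbits for
unimodal feedback have also been obtained by perturbing a discontinuous
nonlinearity; see Benedek, Krisztin and Szczelina \cite{BKS}.

We let the solutions fall below $\xi$. A solution decays at most exponentially,
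so on its way down it must spend a definite time under the hump of $f$. One
delay later this produces a surplus above the equilibrium. If the surplus
exceeds the deficit caused by the values below $\xi$, then no extra zero of
$x-K$ appears, and the return map is still defined. This gives an existence
theorem for general unimodal feedback, Theorem \ref{thm:general}. The cone of
initial data, the use of Browder's theorem and the ejectivity argument follow
the pattern of \cite{Nussbaum,HT}. The new ingredients are the comparison of
surplus and deficit in Lemma \ref{lem:balance}, and its verification for
\eqref{eq:nich} in Section \ref{sec:verify}.

\begin{remark}
We make no claim about uniqueness or stability of these solutions, or that they
lie on the branch born at $\tau_0$. Nor do we address Smith's conjecture
\cite{Smith} that the equilibrium attracts all positive solutions when
$\tau<\tau_0$.
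\end{remark}

\begin{question}
Does \eqref{eq:nich} have a periodic solution of least period greater than
$2\tau$ for all $K>2$ and all $\tau>\tau_0$?
\end{question}

\section{The return map and its extension}\label{sec:return}
In this section and the next we study
\begin{equation}\label{eq:gen}
x'(t)=-x(t)+f(x(t-\tau))
\end{equation}
for a general class of functions $f$.

\begin{definition}
A $C^1$ function $f:[0,\infty)\to[0,\infty)$ is \textbf{\emph{admissible}} if
there are $0<\xi<K$ such that:
\begin{itemize}
\item $f$ is non-decreasing on $[0,\xi]$, and $f(\xi)=f(K)=K$;
\item $f>K$ on $(\xi,K)$;
\item $f$ is strictly decreasing on $[K,\infty)$, and $c=-f'(K)>1$.
\end{itemize}
\end{definition}

Fix such an $f$, define $\tau_0$ by \eqref{eq:tauj}, and let $\tau>\tau_0$. Note
that $c\tau>\pi/2$. Set
\[
F=\max f>K,\qquad \varphi=f(F)\in(0,K),\qquad
q(s)=f\bigl(\min\{F,Ke^{\tau-s}\}\bigr)\quad(0\le s\le\tau).
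\]
Thus $\varphi\le q\le K$, and $q<K$ on $[0,\tau)$. Let $\ell$ solve
$\ell'+\ell=q$ with $\ell(0)=K$. Then
\begin{equation}\label{eq:ell}
\ell(s)\ge\varphi+(K-\varphi)e^{-s}>\varphi .
\end{equation}
When $\varphi<\xi$ we define the \emph{gain} and the \emph{loss} by
\[
G=(K-\varphi)\int_\xi^K\frac{f(v)-K}{(v-\varphi)^2}\,dv,\qquad
L=\int_0^\tau e^s\Bigl(K-f\bigl(\min\{\ell(s),\xi\}\bigr)\Bigr)\,ds .
\]

\begin{definition}\label{def:comp}
The delay $\tau$ is \textbf{\emph{compensated}} if either $\varphi\ge\xi$, or
\[
\varphi<\xi,\qquad \ell(\tau)>\xi,\qquad G-L\ge K-\xi .
\]
\end{definition}

In both cases $\ell(\tau)>\xi$. We assume that $\tau$ is compensated until the
end of Section \ref{sec:ext}.

\subsection{The space of initial data}
Let $\mathcal C\subset C[0,\tau]$ be the set of Lipschitz functions $\chi$ with
\[
\chi(0)=K,\qquad q\le\chi'+\chi\le K\quad\text{almost everywhere}.
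\]
Every $\chi\in\mathcal C$ satisfies $\ell\le\chi\le K$ and $|\chi'|\le K$. The
set $\mathcal C$ is convex and closed in the supremum norm $\|\cdot\|$, hence
compact. It contains the constant function $K$. It is infinite dimensional,
since $\chi'+\chi$ can be any continuous function between $q$ and $K$.

For $\chi\in\mathcal C$, let $x$ be the function on $[0,\infty)$ that equals
$\chi$ on $[0,\tau]$ and solves \eqref{eq:gen} for $t\ge\tau$. Then $0<x\le F$,
and $e^tx(t)$ is non-decreasing. Put
\begin{equation}\label{eq:w}
w(s)=e^s\bigl(x(\tau+s)-K\bigr),\qquad\text{so that}\qquad
w'(s)=e^s\bigl(f(x(s))-K\bigr)\quad(s\ge0).
\end{equation}

\begin{lemma}\label{lem:balance}
Suppose that $\chi\in\mathcal C$ takes the value $\xi$, and let $b$ be the first
time at which it does. Then $w>0$ on $[b,\tau]$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell} we have $\varphi<\xi$. For $v\in[\xi,K]$ put
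\[
H(v)=(K-\varphi)\int_v^K\frac{f(y)-K}{(y-\varphi)^2}\,dy .
\]
On $[0,b]$ we have $f(\chi)\ge K$, $-\chi'\le\chi-\varphi$, and
$\chi(s)-\varphi\ge(K-\varphi)e^{-s}$. Hence, almost everywhere on $[0,b]$,
\[
\frac{d}{ds}H(\chi(s))
=\frac{(K-\varphi)(f(\chi)-K)(-\chi')}{(\chi-\varphi)^2}
\le\frac{(K-\varphi)(f(\chi)-K)}{\chi-\varphi}\le w'(s).
\]
So $w(b)-w(0)\ge H(\xi)=G$.

Next, for all $s\in[0,\tau]$,
\[
K-f(\chi(s))\le K-f(\min\{\ell(s),\xi\}),
\]
and the right side is non-negative. Indeed, the left side is at most zero if
$\chi(s)\ge\xi$. Otherwise $\ell(s)\le\chi(s)<\xi$, and $f$ is non-decreasing
there. Thus $w(s)-w(b)\ge-L$ on $[b,\tau]$. Finally
$w(0)\ge\ell(\tau)-K>\xi-K$, so on $[b,\tau]$ we get $w>\xi-K+G-L\ge0$.
\end{proof}

\begin{lemma}\label{lem:osc}
No solution of \eqref{eq:gen} satisfies $\xi<x(t)<K$ for all large $t$, and none
satisfies $x(t)>K$ for all large $t$.
\end{lemma}

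\begin{proof}
In either case $u=|x-K|$ is eventually positive and satisfies
$u'(t)=-u(t)-|f(x(t-\tau))-K|$. So $u$ decreases to zero. Choose $c'<c$ with
$c'\tau>1$. For large $t$ we have $u'(t)\le-c'u(t-\tau)$, and hence
\[
u(t+\tau)\le u(t)-c'\int_{t-\tau}^tu(s)\,ds\le(1-c'\tau)u(t)<0 ,
\]
a contradiction.
\end{proof}

\subsection{One full cycle}
\begin{proposition}\label{prop:cycle}
Let $\chi\in\mathcal C\setminus\{K\}$. There are $z>\tau$ and $z'>z+\tau$ such
that $x$ is non-decreasing and less than $K$ on $[\tau,z)$, $x>K$ on $(z,z')$,
and
\[
x(z)=x(z')=K,\qquad x'(z)>0>x'(z').
\]
\end{proposition}

\begin{proof}
The function $e^s(\chi(s)-K)$ is non-increasing. So there is $a\in[0,\tau)$ with
$\chi=K$ on $[0,a]$ and $\chi<K$ on $(a,\tau]$. Thus $w$ is a negative constant
on $[0,a]$. Also $x(\tau)\ge\ell(\tau)>\xi$. We will use that
$x(\tau+s)=K+e^{-s}w(s)$ is non-decreasing wherever $w\le0\le w'$.

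\smallskip
\emph{Case I, $\chi>\xi$ on $[0,\tau]$.} Let $[\tau,z)$ be the maximal interval
on which $\xi<x<K$. It is bounded by Lemma \ref{lem:osc}. By \eqref{eq:w},
$w'>0$ on $(a,z)$. Hence $x$ is non-decreasing on $[\tau,z)$, and so $x(z)=K$.
Then $w(z-\tau)=0$, which forces $z-\tau>a$. It follows that $w'(z-\tau)>0$ and
$w>0$ on $(z-\tau,z]$.

\smallskip
\emph{Case II, $\chi$ takes the value $\xi$.} Let $b\in(a,\tau)$ be the first
such time. Then $w'>0$ on $(a,b)$, and $w>0$ on $[b,\tau]$ by Lemma
\ref{lem:balance}. So $w$ has exactly one zero in $[0,\tau]$. Call it $z-\tau$.
It lies in $(a,b)$, and $w'(z-\tau)>0$. The function $x$ is non-decreasing on
$[\tau,z]$, so $\xi<x<K$ on $[\tau,z)$. By \eqref{eq:w}, $w'>0$ on $[\tau,z)$.
Again $w>0$ on $(z-\tau,z]$.

\smallskip
In both cases $x'(z)>0$ and $x>K$ on $(z,z+\tau]$. By Lemma \ref{lem:osc} there
is a first $z'>z+\tau$ with $x(z')=K$. Since $x(z'-\tau)>K$, we have
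$x'(z')=f(x(z'-\tau))-K<0$.
\end{proof}

Define the \emph{return map} $P$ on $\mathcal C$ by $PK=K$ and
\[
(P\chi)(s)=x(z'+s),\qquad 0\le s\le\tau,\quad\chi\ne K.
\]
Fix $\Lambda\ge1$ with $|f(v)-K|\le\Lambda|v-K|$ for $v\in[0,F]$.

\begin{lemma}\label{lem:P}
The map $P$ sends $\mathcal C$ continuously into itself, and $P\chi\ne K$ if
$\chi\ne K$. Moreover, for $\chi\ne K$,
\begin{equation}\label{eq:amp}
|x(t)-K|\le\Lambda^2\|\chi-K\|\qquad(0\le t\le z'+\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\ne K$ and $s\in[0,\tau]$. Since $e^tx(t)$ is non-decreasing and
$x(z')=K$,
\[
K\le x(z'+s-\tau)\le\min\{F,Ke^{\tau-s}\}.
\]
As $f$ decreases on $[K,\infty)$, equation \eqref{eq:gen} gives
$q\le(P\chi)'+P\chi\le K$. So $P\chi\in\mathcal C$, and $P\chi\ne K$ because
$x'(z')<0$.

Put $m=\|\chi-K\|$. On $[0,z]$ we have $|x-K|\le m$, by monotonicity on
$[\tau,z]$. For $t\in[z,z']$ we have $f(x(t-\tau))-K\le\Lambda m$, the left side
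being at most zero when $t-\tau\ge z$. So $0\le x-K\le\Lambda m$ on $[z,z']$.
One more application of \eqref{eq:gen} gives \eqref{eq:amp}.

Estimate \eqref{eq:amp} shows that $P$ is continuous at $K$. At $\chi\ne K$, the
only zeros of $x-K$ in $[\tau,z']$ are $z$ and $z'$, and both are simple. The
solution depends continuously on $\chi$ in the $C^1$ norm of every compact
interval $[\tau,T]$. Hence $z'$ and $P\chi$ depend continuously on $\chi$.
\end{proof}

\section{An extension of Theorem \ref{thm:slow} and its proof}\label{sec:ext}
\begin{theorem}\label{thm:general}
If $f$ is admissible and $\tau>\tau_0$ is compensated, then \eqref{eq:gen} has a
slowly oscillating periodic solution.
\end{theorem}

The function $f(v)=ve^{K-v}$ is admissible for $K>2$. So Theorem \ref{thm:slow}
follows from Theorem \ref{thm:general} and the next lemma, which is proved in
Section \ref{sec:verify}.

\begin{lemma}\label{lem:nich}
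For $f(v)=ve^{K-v}$, the delay is compensated in each of the three cases of
Theorem \ref{thm:slow}.
\end{lemma}

\subsection{Preliminaries on ejectivity}
A fixed point $\chi_0$ of a self-map $P$ is \emph{ejective} if it has a
neighborhood $U$ such that every $\chi\in U\setminus\{\chi_0\}$ has an iterate
$P^n\chi\notin U$. We use Browder's theorem \cite{Browder}: \emph{a continuous
self-map of a compact, convex, infinite dimensional subset of a Banach space has
a fixed point that is not ejective.}

The next lemma is standard, and we include the short proof.

\begin{lemma}\label{lem:root}
The equation $(\lambda+1)e^{\lambda\tau}=-c$ has a root $\lambda=\alpha+i\beta$
with $\alpha>0$ and $0<\beta\tau<\pi$.
\end{lemma}

\begin{proof}
Since $c\tau e^\tau>\pi/2$, there is $\theta\in(\pi/2,\pi)$ with
$(\theta/\sin\theta)e^{-\theta\cot\theta}=c\tau e^\tau$. Put
$\mu=-\theta\cot\theta+i\theta$. Then $\mu e^\mu=-c\tau e^\tau$, so
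$\lambda=\mu/\tau-1$ is a root with $\beta\tau=\theta$. Suppose that
$\re\mu\le\tau$. Then $\theta/\sin\theta=|\mu|\ge c\tau$, and so
$-\cos\theta=\re\mu/|\mu|\le1/c$. Hence $\theta\le\theta_0=\arccos(-1/c)$, and
$c\tau\le\theta_0/\sin\theta_0=c\tau_0$. This contradicts $\tau>\tau_0$.
\end{proof}

\begin{lemma}\label{lem:eject}
The fixed point $K$ of $P$ is ejective.
\end{lemma}

\begin{proof}
Take $\lambda$ from Lemma \ref{lem:root}. Choose $\eta>0$ with
$\eta\Lambda^2<\alpha\cos(\beta\tau/2)$. Then choose $\epsilon>0$ so that
$|f(K+v)-K+cv|\le\eta|v|$ whenever $|v|\le\Lambda^2\epsilon$.

Suppose that $\chi\ne K$ and $\|P^n\chi-K\|<\epsilon$ for all $n\ge0$. Put
$A=\sup_n\|P^n\chi-K\|\in(0,\epsilon]$ and $u=x-K$. There are times
$t_n\to\infty$ with $(P^n\chi)(s)=x(t_n+s)$. By \eqref{eq:amp},
$|u|\le\Lambda^2A$ on $[0,\infty)$. For $t\ge\tau$ define
\[
Z(t)=u(t)+(\lambda+1)\int_{t-\tau}^te^{\lambda(t-s)}u(s)\,ds .
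\]
Differentiation gives $Z'=\lambda Z+\rho$, where
\[
\rho(t)=f(K+u(t-\tau))-K+cu(t-\tau),\qquad |\rho|\le\eta\Lambda^2A.
\]
Since $Z$ is bounded and $\alpha>0$, we have
$Z(t)=-\int_t^\infty e^{\lambda(t-s)}\rho(s)\,ds$. Thus
$|Z|\le\eta\Lambda^2A/\alpha$.

On the other hand $u(t_n)=0$, so integration by parts gives
\[
Z(t_n+\tau)=\int_0^\tau e^{\lambda(\tau-s)}(u'+u)(t_n+s)\,ds .
\]
Here $u'+u\le0$, because $P^n\chi\in\mathcal C$. The factor
$e^{\lambda(\tau-s)}$ has modulus at least $1$ and argument in $[0,\beta\tau]$.
Therefore
\[
|Z(t_n+\tau)|\ge\cos(\beta\tau/2)\int_0^\tau|u'+u|(t_n+s)\,ds
\ge\cos(\beta\tau/2)\,\|P^n\chi-K\| .
\]
Taking the supremum over $n$ contradicts the choice of $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
By Lemmas \ref{lem:P} and \ref{lem:eject} and Browder's theorem, $P$ has a fixed
point $\chi\ne K$. The corresponding solution satisfies $x(t+z')=x(t)$ for
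$t\ge0$, so it extends to a positive periodic solution on $\mathbb R$. We have
$\chi'(0)=x'(z')<0$, and $e^s(\chi(s)-K)$ is non-increasing. Hence $x<K$ on
$(0,\tau]$. By Proposition \ref{prop:cycle}, $x$ is slowly oscillating. \qed

\section{Proof of Lemma \ref{lem:nich}}\label{sec:verify}
Now $f(v)=ve^{K-v}$, and
\[
F=e^{K-1},\qquad\varphi=\exp(2K-1-e^{K-1}),\qquad
\xi e^{-\xi}=Ke^{-K},\quad 0<\xi<1 .
\]
All three of $\xi$, $\varphi$ and $\tau_1$ are decreasing functions of $K>2$. We
use the following values. Each bound on $\xi$ is checked by substituting it into
the function $ve^{-v}$, which increases on $[0,1]$.
\[
\begin{array}{c|ccccc}
K&2.8&2.85&3&3.1&3.2\\ \hline
\xi<&0.2101&0.2018&0.1786&0.1647&0.1519\\
\varphi>&&0.1901&0.0917&0.0514&0.0266\\
\tau_1\approx&5.6412&&4.8368&&4.2488
\end{array}
\]

\subsection{Case I, $2<K\le2.8$}
We have $\ln\varphi-\ln\xi=g(K)-\xi$, where $g(K)=3K-1-e^{K-1}-\ln K$. The
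function $g$ is concave on $[2,\infty)$, with $g(2)>1.5$, $g(2.5)>1.1$ and
$g(2.8)>0.32$. Also $\xi<1$ always, and $\xi<0.3$ for $K\ge2.5$. So
$\varphi>\xi$, and every delay is compensated.

\subsection{Reduction of the other cases to one inequality}
From now on $K\ge2.8$, and we may assume that $\varphi<\xi$. Since
$q(\tau-s)\ge f(Ke^s)$ and $f(Ke^s)\le K$ for $s\ge0$, we have
\[
\ell(\tau)=Ke^{-\tau}+\int_0^\tau e^{-s}q(\tau-s)\,ds
\ge\int_0^\infty e^{-s}f(Ke^s)\,ds
=\int_0^\infty\frac{Ke^{-y}}{K+y}\,dy\ge\frac K{K+1}>\xi .
\]
Here we substituted $y=K(e^s-1)$ and used Jensen's inequality. It remains to
compare $G$ and $L$. Put
\[
d=\xi-\varphi,\qquad B=\frac K\xi=e^{K-\xi},\qquad\kappa=2e^{-\xi}-1>0,\qquad
R=\frac{d\,e^\tau}{2(K-\varphi)},
\]
and, for $y>0$,
\[
J(y)=\int_0^\infty\frac{e^{-s}}{s+y}\,ds .
\]
The series for the exponential integral gives
\begin{equation}\label{eq:J}
J(y)\ge e^y\bigl(-\gamma-\ln y+y-y^2/4\bigr)\qquad(0<y\le1),
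\end{equation}
where $\gamma=0.5772\ldots$ is Euler's constant.

\begin{lemma}\label{lem:reduce}
Let $d_0\ge d$ and $R_0\ge\max\{R,1\}$. The delay is compensated if
\begin{equation}\label{eq:key}
(1+d_0-\xi)J(d_0)-1-\frac\xi K\ \ge\
R_0-1-\ln R_0+\frac{(R_0-1)^2}{2\kappa R_0}\cdot\frac d\xi .
\end{equation}
\end{lemma}

\begin{proof}
We have $f(\xi+y)-K=B((\xi+y)e^{-y}-\xi)$. This is non-negative for
$0\le y\le K-\xi$ and negative for larger $y$. Hence
\begin{equation}\label{eq:gain}
\frac G{B(K-\varphi)}
=\int_0^{K-\xi}\frac{(\xi+y)e^{-y}-\xi}{(y+d)^2}\,dy
\ge\int_0^\infty\frac{(\xi+y)e^{-y}-\xi}{(y+d_0)^2}\,dy
=(1+d_0-\xi)J(d_0)-1 .
\end{equation}
The last step uses $\int_0^\infty e^{-y}(y+d_0)^{-2}dy=1/d_0-J(d_0)$.

For $0\le v\le\xi$ we have $f(v)\ge Bv$, so $K-f(v)\le B(\xi-v)$. Thus
\[
L\le B\int_0^\tau\max\{D(s),0\}\,ds,\qquad D(s)=e^s(\xi-\ell(s)).
\]
Let $s_0=\tau-\ln2$. By \eqref{eq:ell}, $D(s)\le d\,e^s-(K-\varphi)$. For
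$s\ge\max\{s_0,0\}$ we have $q(s)\ge f(2K)=(1+\kappa)\xi$, and so
\[
D'(s)=e^s(\xi-q(s))\le-\kappa\xi e^{s_0}.
\]
If $R\le1$, these two facts give $D\le0$ on $[0,\tau]$, and $L=0$. If $R>1$,
then $s_0>0$ and $D(s_0)\le(K-\varphi)(R-1)$. The integral of $\max\{D,0\}$ over
$[0,s_0]$ is at most
\[
(K-\varphi)\int_1^R\frac{y-1}y\,dy=(K-\varphi)(R-1-\ln R).
\]
The integral over $[s_0,\tau]$ is at most
\[
\frac{(K-\varphi)^2(R-1)^2}{2\kappa\xi e^{s_0}}
=(K-\varphi)\frac{(R-1)^2}{2\kappa R}\cdot\frac d\xi .
\]
Both $R-1-\ln R$ and $(R-1)^2/R$ increase for $R\ge1$. So in all cases
$L/(B(K-\varphi))$ is at most the right side of \eqref{eq:key}. Since
$\xi/K=1/B$, inequalities \eqref{eq:key} and \eqref{eq:gain} give
$G-L\ge K-\varphi>K-\xi$.
\end{proof}

\subsection{Case II, $2.8\le K\le3.2$ and $\tau\le\tau_1$}
\begin{lemma}\label{lem:R}
In this case $R\le2$.
\end{lemma}

\begin{proof}
We must show that $d\le4(K-\varphi)e^{-\tau_1}$. For $K\le2.85$ we have
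$d\le0.2101-0.1901=0.02$, while the right side exceeds
$4\cdot2.58\,e^{-5.65}>0.03$.

Let $2.85\le K\le3.2$, and put $E=Ke^{-\tau_1}$. The required inequality reads
\begin{equation}\label{eq:R}
\xi\le(1-4e^{-\tau_1})\varphi+4E .
\end{equation}
We claim that $\xi$, $\varphi$ and $E$ are convex functions of $K$ on this
interval. First, $\xi$ is the composition of the convex function $Ke^{-K}$ with
the inverse of $ve^{-v}|_{[0,1]}$, and this inverse is increasing and convex.
Second, $\varphi''=(F-1)(F-4)\varphi>0$. Third, differentiating \eqref{eq:tauj}
gives
\[
\tau_1'=-\frac{1/c+c\tau_1}{c^2-1},\qquad
\tau_1''=\frac{1/c^2-\tau_1-3c\tau_1'}{c^2-1}.
\]
As $\tau_1>3$, we get $\tau_1''<3c|\tau_1'|/(c^2-1)<(\tau_1')^2$. So
$e^{-\tau_1}$ is increasing and convex, and hence $E$ is convex.

Let $\bar\varphi\le\varphi$ and $\bar E\le E$ be the tangent lines at $K=3$. To
the digits shown,
\[
\bar\varphi=0.09172-0.49426\,(K-3),\qquad 4\bar E=0.09519+0.35453\,(K-3).
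\]
On $[2.85,3]$ we have $1-4e^{-\tau_1}>0.968$. The affine function
$0.968\,\bar\varphi+4\bar E$ exceeds $0.2025$ at $K=2.85$ and $0.1839$ at $K=3$.
On $[3,3.2]$ we have $1-4e^{-\tau_1}>0.94$. The affine function
$0.94\,\bar\varphi+4\bar E$ exceeds $0.1813$ at $K=3$ and $0.1593$ at $K=3.2$.
These four numbers are larger than the corresponding values of $\xi$. Since
$\xi$ is convex, \eqref{eq:R} follows on both intervals.
\end{proof}

We apply Lemma \ref{lem:reduce} with $R_0=2$ on three intervals. On each,
monotonicity gives bounds $\xi\le\xi_+$ and $\varphi\ge\varphi_-$, and we take
$d_0\ge\xi_+-\varphi_-$. If $K_-$ is the left endpoint, the left side of
\eqref{eq:key} is at least
\[
X=(1+d_0-\xi_+)J(d_0)-1-\xi_+/K_-,
\]
and the right side is at most
\[
Y=1-\ln2+\frac{1-\varphi_-/\xi_+}{4(2e^{-\xi_+}-1)} .
\]
Using \eqref{eq:J} we obtain
\[
\begin{array}{c|cccccc}
K&\xi_+&\varphi_-&d_0&J(d_0)>&X>&Y<\\ \hline
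{[2.8,\,3]}&0.211&0.091&0.12&1.87&0.62&0.54\\
{[3,\,3.1]}&0.179&0.051&0.13&1.80&0.65&0.58\\
{[3.1,\,3.2]}&0.165&0.026&0.14&1.75&0.65&0.62
\end{array}
\]
So \eqref{eq:key} holds on each interval.

\subsection{Case III, $K\ge3.2$ and $\tau\le K+\ln K$}
Here $\xi<0.152$, $e^\xi<1.165$ and $1/(2\kappa)<0.7$. Since
$d/(K-\varphi)\le\xi/K=e^{\xi-K}$, we may take $R_0=Ke^\xi/2$ and $d_0=\xi$. The
right side of \eqref{eq:key} is at most
\[
1.7R_0-2.4-\ln R_0+\frac{0.7}{R_0}\le0.85\,Ke^\xi-\ln K-\xi-1.269 .
\]
By \eqref{eq:J} and the identity $\ln\xi=\ln K-K+\xi$, the left side is at least
\[
e^\xi(K-\ln K-0.584)-1-\xi/K .
\]
So the left side minus the right side is at least
\[
0.269+e^\xi(0.15K-0.584)-\bigl[(e^\xi-1)\ln K-\xi(1-1/K)\bigr].
\]
The second term is at least $-1.165\cdot0.104>-0.122$. We have
$e^\xi-1\le1.165\,\xi$ and $\xi\le1.165\,Ke^{-K}$, so the bracket is at most
\[
1.165\,Ke^{-K}(1.165\ln K-0.68).
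\]
The logarithmic derivative of this function is at most
$-1+1/3.2+1.165/(3.2\cdot0.675)<0$ on $[3.2,\infty)$, and its value at $3.2$ is
less than $0.103$. The difference of the two sides therefore exceeds
$0.269-0.122-0.103>0$. So \eqref{eq:key} holds, and the proof is complete. \qed

\end{document}
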